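\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\eps}{\varepsilon}

\title{Learning with tree tensor networks:\\ a short proof of the oracle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
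In this paper, we give a short and self-contained proof of the oracle inequality of Michel and Nouy for penalized least squares over collections of full or sparse tree tensor networks, in bounded regression and in density estimation. The original proof rests on metric entropy, symmetrization, chaining and Talagrand's inequality. Ours uses one change of variables in the parameter set, the inequality $e^x\le 1+x+x^2$ for $|x|\le1$, and Jensen's inequality. It involves no covering number and no tail probability, and it gives explicit constants and a smaller penalty. The same change of variables yields the risk bound for general bounded contrasts. An example shows that the truncated logarithm in the original penalty has to be understood as $\max(1,\log)$.
\end{abstract}

\section{Introduction}

In regression and in density estimation, the unknown function $f^\star$ minimizes a risk $\Rc(f)=\Ebb(\gamma(f,Z))$ associated with a contrast $\gamma$, and an estimator is judged by its excess risk $\Ec(f)=\Rc(f)-\Rc(f^\star)$. From independent copies $Z_1,\dots,Z_n$ of $Z$, one forms the empirical risk
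$$
\widehat\Rc_n(f)=\frac1n\sum_{i=1}^n\gamma(f,Z_i)
$$
and minimizes it over a model class. When many classes $(M_m)_{m\in\Mc}$ compete, a penalty $\pen(m)$ is added to the empirical risk \cite{BBM,Massart}. An oracle inequality then states that the selected estimator does almost as well as the best compromise between approximation error and penalty.

For functions of many variables, tree tensor networks provide a natural supply of such classes, indexed by a dimension tree, a tuple of ranks, a feature space and possibly a sparsity pattern. Michel and Nouy \cite{MN} proved an oracle inequality for least squares inference with these classes, with a penalty of order $C_m/n$ up to logarithms, where $C_m$ counts the parameters of $M_m$. This result \cite[Theorem 5.2]{MN} is the statistical core of their paper and the source of its adaptive rates. Its proof combines an entropy estimate with symmetrization, contraction, an adapted chaining bound, and two results of \cite{Kol} based on localization and Talagrand's inequality.

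The main contribution of the present paper is a proof that needs none of these tools. To each function $f$ we attach a random variable $F(f)$ with $\Ebb e^{F(f)}=1$ which dominates, after scaling, the gap between the true and empirical excess risks. The parameter set of a network is convex, so it contains a shrunken copy of itself around each of its points. The function $F$ is almost constant on this copy, and so every value of $e^F$ is bounded by a fixed multiple of the average of $e^F$ over all parameters. This average has expectation one, and Jensen's inequality ends the proof. The whole argument consists of Lemma~\ref{lem:network}, Proposition~\ref{prop:average}, the two properties \eqref{eq:Fprop} and the proof of Theorem~\ref{th:main}.

Fast rates without chaining are known in other settings. The shortest route that we know of extends Barron's analysis of countable classes \cite{Barron}: one constructs a net, applies Bernstein's inequality at each of its points, takes a union bound and integrates the resulting tail. See \cite[Lemma 4]{SH}, or \cite[Chapters 11 and 12]{GKKW} for a version with empirical covers. These four steps are also absent here. Our argument is closest to the information-theoretic approach. The normalized exponential $e^F$, and its use together with Fubini's theorem and Jensen's inequality, are taken from Zhang \cite{Zhang}, who treats randomized estimators and estimators on nets. Gr\"unwald and Mehta \cite{GM} control empirical risk minimizers by the expected supremum of the same quantity, which they estimate through Talagrand's inequality, Rademacher complexities and entropy. We use instead the shrinking argument that Blum and Kalai \cite{BK} applied to universal portfolios, and Hazan, Agarwal and Kale \cite{HAK} to exp-concave losses. In PAC-Bayesian terms, it amounts to a uniform posterior on a small copy of the parameter set. Each ingredient is thus classical, and what we contribute is their combination into a direct proof for the penalized estimator itself.

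The paper is organized as follows. Section~\ref{sec:networks} describes the model classes, and Section~\ref{sec:average} contains the change of variables that replaces metric entropy. Section~\ref{sec:selection} introduces the selection procedure and states the risk bound for general contrasts. In Section~\ref{sec:ls}, we prove the oracle inequality for least squares and deduce the statement of \cite{MN}. The two appendices are not needed for this proof. Results of \cite{MN} are numbered as in its arXiv version.

\section{Tree tensor networks}\label{sec:networks}

We work with real functions on a product set $\Xc=\Xc_1\times\dots\times\Xc_d$ carrying a finite measure $\mu$. We write $\|\cdot\|_\infty$ for the supremum norm of a function and $|\cdot|_\infty$ for the $\ell^\infty$-norm of a vector. Bounds that hold almost everywhere are assumed to hold everywhere, after a modification on a null set.

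\subsection{Features and tensors}

Each variable has a measurable feature map $\phi^\nu:\Xc_\nu\to\Rbb^{N_\nu}$ with $|\phi^\nu(x_\nu)|_\infty\le1$. Let $T$ be a dimension partition tree: its root is $D=\{1,\dots,d\}$, its leaves are the singletons, and the children $S(\alpha)$ of an interior node $\alpha$ partition $\alpha$. Let $(r_\alpha)_{\alpha\in T}$ be positive integers with $r_D=1$.

A \emph{tensor network} $\bv=(v^\alpha)_{\alpha\in T}$ consists of a linear map $v^\alpha:\Rbb^{N_\nu}\to\Rbb^{r_\alpha}$ at each leaf $\alpha=\{\nu\}$, and a multilinear map $v^\alpha:\prod_{\beta\in S(\alpha)}\Rbb^{r_\beta}\to\Rbb^{r_\alpha}$ at each interior node. Given a radius $R>0$, it represents the function $f_\bv=R\,g^D$, where
\begin{equation}\label{eq:recursion}
g^{\{\nu\}}(x)=v^{\{\nu\}}(\phi^\nu(x_\nu)),\qquad g^\alpha(x)=v^\alpha\big((g^\beta(x))_{\beta\in S(\alpha)}\big).
\end{equation}
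The function $f_\bv$ depends linearly on each tensor $v^\alpha$.

\subsection{Normalized parameters and complexity}

Let $\|v^\alpha\|$ be the largest value of $|v^\alpha(\cdot)|_\infty$ when all arguments have $\ell^\infty$-norm at most one. A \emph{sparsity pattern} specifies, for each node, a set $\Lambda^\alpha$ of entries of $v^\alpha$ that are allowed to be nonzero. For a full network, all entries are allowed. The parameter set, the model class and its complexity are
$$
\Theta=\{\bv: v^\alpha\text{ is supported in }\Lambda^\alpha,\ \|v^\alpha\|\le1\text{ for all }\alpha\in T\},
$$
$$
M=\{f_\bv:\bv\in\Theta\},\qquad C=\sum_{\alpha\in T}|\Lambda^\alpha|\ge1 .
$$
These are the full and sparse classes of radius $R$ whose entropy is computed in \cite[Proposition 3.3]{MN}, with the norms of \cite[Section 3.4]{MN} for $p=\infty$. The set $\Theta$ is the unit ball of a norm on $\Rbb^C$, and we denote by $\sigma$ the uniform probability measure on it.

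\begin{lemma}\label{lem:network}
For all $\bu,\bv\in\Theta$ and $\delta\in[0,1]$,
$$
\|f_\bv\|_\infty\le R\quad\text{and}\quad\|f_{(1-\delta)\bv+\delta\bu}-f_\bv\|_\infty\le2R|T|\delta .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:recursion} and induction from the leaves, $|g^\alpha(x)|_\infty\le1$ at every node, which is the first bound. By multilinearity, $f_{(1-\delta)\bv+\delta\bu}$ is a convex combination of the functions of $M$ obtained by choosing $v^\alpha$ or $u^\alpha$ at each node. The term $f_\bv$ has weight $(1-\delta)^{|T|}\ge1-|T|\delta$, and the other terms are within $2R$ of it.
\end{proof}

\section{Averaging over tree tensor networks}\label{sec:average}

The next result is deterministic. It compares each value of a Lipschitz function on $M$ with an average over the parameters.

\begin{proposition}\label{prop:average}
Let $F:M\to\Rbb$ be $\kappa$-Lipschitz for the norm $\|\cdot\|_\infty$. For all $f\in M$ and $\delta\in(0,1]$,
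$$
F(f)\le C\log\frac1\delta+2\kappa R|T|\delta+\log\int_\Theta e^{F(f_\bu)}\,d\sigma(\bu).
$$
\end{proposition}

\begin{proof}
Write $f=f_\bv$ with $\bv\in\Theta$. The map $\bu\mapsto(1-\delta)\bv+\delta\bu$ has Jacobian $\delta^C$ and sends $\Theta$ into itself, by convexity. With Lemma~\ref{lem:network}, this gives
\[
e^{F(f)-2\kappa R|T|\delta}\le\int_\Theta e^{F(f_{(1-\delta)\bv+\delta\bu})}\,d\sigma(\bu)\le\delta^{-C}\int_\Theta e^{F(f_\bu)}\,d\sigma(\bu).\qedhere
\]
\end{proof}

\section{Risk bounds and model selection for tree tensor networks}\label{sec:selection}

\subsection{Penalized empirical risk minimization}

Let $(M_m)_{m\in\Mc}$ be a countable collection of classes as in Section~\ref{sec:networks}, with a common radius $R$. Each has its own features, tree $T_m$, ranks and sparsity pattern, and we write $\Theta_m$, $\sigma_m$ and $C_m$ for the associated objects. Let $f_m$ minimize $\Rc$ over $M_m$. The selected model $\hat m$ and the estimator $\hat f\in M_{\hat m}$ are any measurable choice such that
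\begin{equation}\label{eq:selection}
\widehat\Rc_n(\hat f)+\pen(\hat m)\le\widehat\Rc_n(f)+\pen(m)\quad\text{for all }m\in\Mc,\ f\in M_m .
\end{equation}
The richness of the collection is measured by weights $w_m\ge0$ with $W:=\sum_{m}e^{-w_m}<\infty$. In \cite{MN}, the number $\Nc_c$ of models of complexity $c$ is finite and the weights are
\begin{equation}\label{eq:weights}
w_m=\bar wC_m+\log\Nc_{C_m},\qquad\text{so that}\qquad W\le\sum_{c\ge1}e^{-\bar wc}=\frac1{e^{\bar w}-1},
\end{equation}
where $\bar w>0$ is arbitrary.

\subsection{Normalized exponentials}

Let $\xi_f$ be bounded measurable functions of $Z$, indexed by $f\in M_m$, such that $|\xi_f-\xi_g|\le\Lc\|f-g\|_\infty$. For $\lambda>0$, we set
\begin{equation}\label{eq:F}
F(f)=-\lambda\sum_{i=1}^n\xi_f(Z_i)-n\log\Ebb e^{-\lambda\xi_f(Z)},\qquad I_m=\int_{\Theta_m}e^{F(f_\bu)}\,d\sigma_m(\bu).
\end{equation}
Replacing $f$ by $g$ changes each of the two terms of $F$ by at most $n\lambda\Lc\|f-g\|_\infty$. Also, $\Ebb e^{F(f)}=1$ for every fixed $f$, by independence. Therefore, using Fubini's theorem,
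\begin{equation}\label{eq:Fprop}
F\text{ is }2n\lambda\Lc\text{-Lipschitz on }M_m\qquad\text{and}\qquad\Ebb I_m=1 .
\end{equation}

\subsection{General contrasts}

The choice $\xi_f=\gamma(f,\cdot)$ leads to the following bound, which is not used in Section~\ref{sec:ls}.

\begin{theorem}\label{th:general}
Assume that $|\gamma(f,\cdot)|\le B$ and $|\gamma(f,\cdot)-\gamma(g,\cdot)|\le\Lc\|f-g\|_\infty$ for all $m$ and all $f,g\in M_m$. Let $\beta_m=\max(2,\,6\Lc B^{-1}R|T_m|\sqrt n)$. If
$$
\pen(m)\ge2B\sqrt{\frac{2C_m\log\beta_m}{n}}+B\sqrt{\frac{2w_m}{n}}\quad\text{for all }m\in\Mc,
$$
then
$$
\Ebb\,\Ec(\hat f)\le\inf_{m\in\Mc}\{\Ec(f_m)+\pen(m)\}+BW\sqrt{\frac\pi{2n}} .
$$
\end{theorem}

\begin{proof}
See Appendix~\ref{app:general}.
\end{proof}

With the weights \eqref{eq:weights}, this is \cite[Theorem 4.6]{MN} with the first term of the penalty halved. A truncation of $\beta_m$ from below is left implicit there; it appears in \cite[Lemma C.3]{MN}.

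\section{Oracle inequality for least squares inference}\label{sec:ls}

\subsection{Least squares contrasts}

We treat the two settings of \cite{MN} together, by means of a scale $\rho$ and of functions $\xi_f$.
\begin{itemize}
\item \emph{Bounded regression.} Here $Z=(X,Y)$, $X$ has law $\mu$, $|Y|\le R$, $f^\star(x)=\Ebb(Y\mid X=x)$ and $\gamma(f,Z)=(Y-f(X))^2$. We set $\rho=R^2$ and $\xi_f=\gamma(f,\cdot)-\gamma(f^\star,\cdot)$.
\item \emph{Density estimation.} Here $Z=X$ has a density $f^\star\le R$ with respect to $\mu$, and $\gamma(f,X)=\int f^2d\mu-2f(X)$. We set $\rho=R$ and $\xi_f=2(f^\star-f)$.
\end{itemize}
In both cases $\Ec(f)=\int(f-f^\star)^2d\mu$, and $\xi_f$ differs from $\gamma(f,\cdot)-\gamma(f^\star,\cdot)$ by a deterministic constant. The empirical excess risk $\widehat\Ec(f)=\widehat\Rc_n(f)-\widehat\Rc_n(f^\star)$ thus satisfies
\begin{equation}\label{eq:centered}
\widehat\Ec(f)-\Ec(f)=\frac1n\sum_{i=1}^n\big(\xi_f(Z_i)-\Ebb\xi_f\big).
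\end{equation}
Moreover, for functions $f,g$ bounded by $R$,
\begin{equation}\label{eq:xi}
|\xi_f|\le4\rho,\qquad|\xi_f-\xi_g|\le\frac{4\rho}R\|f-g\|_\infty,\qquad\Ebb\xi_f^2\le16\rho\,\Ec(f).
\end{equation}
Indeed, in regression $\xi_f$ is a difference of two numbers in $[0,4R^2]$, and $\xi_f-\xi_g=(f-g)(X)\,(f(X)+g(X)-2Y)$, where the last factor is at most $4R$ in modulus. Taking $g=f^\star$ gives the third bound. In density estimation, the first two bounds are immediate and $\Ebb\xi_f^2=4\int(f-f^\star)^2f^\star d\mu\le4R\,\Ec(f)$.

\subsection{Oracle inequality}

\begin{theorem}\label{th:main}
Let $\eps\in(0,1)$. In both settings, if
\begin{equation}\label{eq:pen}
\pen(m)\ge\frac{16\rho}{n\eps}\left[C_m+C_m\log\Big(1+\frac{n\eps|T_m|}{C_m}\Big)+w_m\right]\quad\text{for all }m\in\Mc,
\end{equation}
then
$$
(1-\eps)\,\Ebb\,\Ec(\hat f)\le\inf_{m\in\Mc}\{\Ec(f_m)+\pen(m)\}+\frac{16\rho}{n\eps}\log W .
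$$
\end{theorem}

\begin{proof}
Define $F$ and $I_m$ by \eqref{eq:F} with $\lambda=\eps/(16\rho)$, and let $S=\sum_me^{-w_m}I_m$. By \eqref{eq:Fprop}, $\Ebb S=W$. We bound $F(f)$ from both sides, for arbitrary $m\in\Mc$ and $f\in M_m$.

By \eqref{eq:xi}, $|\lambda\xi_f|\le1$. Since $e^x\le1+x+x^2$ for $|x|\le1$ and $\log(1+y)\le y$,
\begin{equation}\label{eq:laplace}
\log\Ebb e^{-\lambda\xi_f}\le-\lambda\Ebb\xi_f+\lambda^2\Ebb\xi_f^2\le-\lambda\Ebb\xi_f+\lambda\eps\,\Ec(f).
\end{equation}
In view of \eqref{eq:centered}, this gives the lower bound
$$
F(f)\ge n\lambda\big[(1-\eps)\Ec(f)-\widehat\Ec(f)\big].
$$
By \eqref{eq:Fprop} and \eqref{eq:xi}, $F$ is Lipschitz with constant $n\eps/(2R)$. Proposition~\ref{prop:average} with $\delta=C_m/(C_m+n\eps|T_m|)$ and condition \eqref{eq:pen} give the upper bound
$$
F(f)\le C_m\log\Big(1+\frac{n\eps|T_m|}{C_m}\Big)+C_m+\log I_m\le n\lambda\,\pen(m)+\log S .
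$$
Both bounds hold for every sample, so we may apply them to $\hat m$ and $\hat f$. Using \eqref{eq:selection}, we obtain for any fixed $m\in\Mc$
\begin{equation}\label{eq:pointwise}
(1-\eps)\Ec(\hat f)\le\widehat\Ec(\hat f)+\pen(\hat m)+\frac{\log S}{n\lambda}\le\widehat\Ec(f_m)+\pen(m)+\frac{\log S}{n\lambda}.
\end{equation}
It remains to take expectations, since $\Ebb\,\widehat\Ec(f_m)=\Ec(f_m)$ and $\Ebb\log S\le\log W$ by Jensen's inequality.
\end{proof}

\begin{remark}[Deviation bound]
Inequality \eqref{eq:laplace} also holds with $-\xi_f$ in place of $\xi_f$, so that $\exp\big(n\lambda[\widehat\Ec(f_m)-(1+\eps)\Ec(f_m)]\big)$ has expectation at most one. Apply Markov's inequality to this variable and to $S$ in \eqref{eq:pointwise}. For each $m$ and $t>0$, with probability at least $1-(1+W)e^{-t}$,
$$
(1-\eps)\Ec(\hat f)\le(1+\eps)\Ec(f_m)+\pen(m)+\frac{32\rho\,t}{n\eps}.
$$
For a single model, this is a bound of the type of \cite[Proposition 5.1]{MN}.
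\end{remark}

\subsection{The penalty of Michel and Nouy}

We now check that the penalty of \cite[Theorem 5.2]{MN} satisfies \eqref{eq:pen}. We write $\log^+x=\max(1,\log x)$; this convention is discussed in Remark~\ref{rem:log}. In density estimation we take $R\ge1$, as in the proof given in \cite{MN}, so that $\rho\le R^2$ in both settings.

\begin{corollary}[{\cite[Theorem 5.2]{MN}}]\label{cor:MN}
Let $\bar w>0$, $\eps\in(0,1)$ and $b_m=1+\log^+\big(\frac{3|T_m|}{4e}\big)$. With the penalty
\begin{equation}\label{eq:penMN}
\pen(m)=K_1R^2\left[\frac{b_mC_m}{n\eps^2}\log^+\frac{n\eps^2}{b_mC_m}+\frac{\bar wC_m+\log\Nc_{C_m}}{n\eps}\right],
\end{equation}
we have
\begin{equation}\label{eq:oracleMN}
\Ebb\,\Ec(\hat f)\le\frac{1+\eps}{1-\eps}\inf_{m\in\Mc}\{\Ec(f_m)+K_2\,\pen(m)\}+\frac{K_3R^2}{e^{\bar w}-1}\,\frac{1+\eps}{\eps(1-\eps)}\,\frac1n ,
\end{equation}
for any $K_1\ge64$, with $K_2=1$ and $K_3=16$.
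\end{corollary}

\begin{proof}
We drop the index $m$, and use only that $b\ge1$ and $|T|\le\frac43e^b$. Let $s=n\eps^2/(bC)$, $\ell=\log^+s$ and $x=2b+\ell+1/\eps\ge4$. From $s\le e^\ell$, $b\le e^{b-1}$ and $1/\eps\le e^{1/\eps-1}$, we get
$$
1+\frac{n\eps|T|}{C}=1+\frac{s\,b\,|T|}{\eps}\le1+\frac43e^{x-2}\le e^{x-1}.
$$
Hence $1+\log(1+n\eps|T|/C)\le x\le4b\ell/\eps$, and \eqref{eq:penMN} implies \eqref{eq:pen} with the weights \eqref{eq:weights}. Theorem~\ref{th:main} and the bound $\log W\le W\le1/(e^{\bar w}-1)$ give \eqref{eq:oracleMN}, even without the factors $1+\eps$.
\end{proof}

Theorem~\ref{th:main} is somewhat stronger than this corollary. The factor $\eps^{-2}$ is replaced by $\eps^{-1}$, the size of the tree enters only inside the logarithm, and the mass $\mu(\Xc)$ plays no role. It also covers density estimation with $R<1$. In that case $\rho=R\le\mu(\Xc)R^2$, so the corollary holds with $K_1$ and $K_3$ multiplied by $\mu(\Xc)$, the dependence allowed in \cite[Proposition 5.1]{MN}.

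\begin{remark}[The symbol $\log^+$]\label{rem:log}
This symbol is not defined in \cite{MN}, and it could also be read as $\max(0,\log)$. In the definition of $b_m$ the choice is immaterial, since $b_m\ge1$ and $|T_m|\le\frac43e^{b_m}$ under both readings. In \eqref{eq:penMN}, the two readings coincide as soon as $n\eps^2\ge e\,b_mC_m$. For the remaining models, the reading $\max(0,\log)$ may cancel the first term of the penalty, and \eqref{eq:oracleMN} then fails for every choice of numerical constants $K_1,K_2,K_3$. An example is given in Appendix~\ref{app:example}.
\end{remark}

\appendix

\section{Proof of Theorem~\ref{th:general}}\label{app:general}

We use Hoeffding's lemma: if $|\xi|\le B$, then $\log\Ebb e^{-\lambda(\xi-\Ebb\xi)}\le\lambda^2B^2/2$. With $\xi_f=\gamma(f,\cdot)$ in \eqref{eq:F}, it gives the left inequality in
$$
n\lambda\big(\Rc(f)-\widehat\Rc_n(f)\big)-\frac{n\lambda^2B^2}2\le F(f)\le C_m\log\beta_m+n\lambda\frac B{\sqrt n}+\log I_m,\qquad f\in M_m .
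$$
The right inequality is Proposition~\ref{prop:average} with $\kappa=2n\lambda\Lc$ and $\delta=1/\beta_m$. By \eqref{eq:Fprop}, the variable $U_m=\sup_{f\in M_m}(\Rc(f)-\widehat\Rc_n(f))-B/\sqrt n$ therefore satisfies
$$
\Ebb e^{n\lambda U_m}\le\beta_m^{C_m}e^{n\lambda^2B^2/2}\quad\text{for all }\lambda>0 .
$$
Let $a_m=B\sqrt{2(C_m\log\beta_m+w_m)/n}$ and $t>0$. Markov's inequality with $\lambda=(a_m+t)/B^2$ yields
$$
\Pbb(U_m>a_m+t)\le\beta_m^{C_m}e^{-n(a_m+t)^2/(2B^2)}\le e^{-w_m}e^{-nt^2/(2B^2)},
$$
and so $\Ebb(U_m-a_m)_+\le e^{-w_m}B\sqrt{\pi/(2n)}$. Since $2C_m\log\beta_m\ge1$, we have $\pen(m)\ge a_m+B/\sqrt n$. Together with \eqref{eq:selection}, this shows that for every $m$,
$$
\Rc(\hat f)\le\widehat\Rc_n(\hat f)+\pen(\hat m)+(U_{\hat m}-a_{\hat m})_+\le\widehat\Rc_n(f_m)+\pen(m)+\sum_{k\in\Mc}(U_k-a_k)_+ .
$$
Taking expectations and subtracting $\Rc(f^\star)$ proves the theorem. \qed

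\section{An example for Remark~\ref{rem:log}}\label{app:example}

Let $d=2n$, let $X$ be uniform on $\{-1,1\}^d$, and let $Y$ be a uniform sign independent of $X$, so that $f^\star=0$. Take $R=1$, the features $\phi^\nu(x_\nu)=(1,x_\nu)$, a binary tree and all ranks equal to one. The collection consists of the corresponding full model alone,
$$
M=\Big\{x\mapsto\prod_{\nu=1}^d(p_\nu+q_\nu x_\nu):\ |p_\nu|+|q_\nu|\le1\Big\},\qquad C=3d-1=6n-1 .
$$
It contains $f^\star$ and all the functions $\prod_{\nu\in J}x_\nu$, $J\subset\{1,\dots,d\}$.

Identify $\{-1,1\}^d$ with $\mathbb F_2^d$. Outside an event of probability at most $2^{n-d}+d\,2^{1-n}$, the sample points are linearly independent and each coordinate takes both values on the sample. By linear independence, some function $\prod_{\nu\in J}x_\nu$ then interpolates the data, and hence so does $\hat f$. Each factor of $\hat f$ is bounded by one, so it has modulus one at all sample points, and therefore at both values of $x_\nu$. Thus $|\hat f|\equiv1$ and $\Ec(\hat f)=1$. It follows that $\Ebb\,\Ec(\hat f)\to1$ as $n\to\infty$.

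Now take $\eps=1/2$ and $\bar w=n^{-1/2}$. Since $n\eps^2\le C$, the first term of \eqref{eq:penMN} vanishes under the reading $\max(0,\log)$. The right-hand side of \eqref{eq:oracleMN} is then at most $(36K_1K_2+6K_3)\,n^{-1/2}$, which tends to zero.

\end{document}
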